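# Sharp lower bounds for nonnegative factorizations of distance matrices and polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflections give extended formulations of the regular $n$-gon, and nonnegative factorizations of the distance matrix of $n$ equally spaced points, of size about $2\log_2 n$. Vandaele, Gillis and Glineur conjectured that this construction is optimal for regular polygons, but the known lower bounds stop at about $1.44\log_2 n$. We prove that reflections are optimal in two settings. First, we treat symmetric factorizations $UCU^\top$ with $U,C\ge0$. We determine the least size of such a factorization over all $n$-point sets in $\mathbb R^d$, for all $n$ and $d$. For the distance matrices of arithmetic progressions and regular polygons, the minimum size equals the conjectured formula for every $n$. Second, with no symmetry assumption, we show that the distance matrix of a geometric progression has nonnegative rank $2\log_2 n+O(\log\log n)$. The same estimate holds for the extension complexity of a regular polygon inscribed in a hyperbola. The conjecture for unrestricted formulations of Euclidean regular polygons remains open.

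*AMS subject classifications.* Primary 15A23, 90C05; secondary 52B05, 90C33.

*Key words and phrases.* Complementarity, Euclidean distance matrix, extension complexity, nonnegative rank, regular polygon, symmetric nonnegative trifactorization.

## 1. Introduction

A polytope with many facets can be the projection of a polyhedron with few. The least number of inequalities in such a description of $P$ is the *extension complexity* $\operatorname{xc}(P)$. By Yannakakis (1991), it equals the nonnegative rank of the slack matrix of $P$. A basic example is due to Ben-Tal and Nemirovski (2001), who approximated the disc by folding it repeatedly along lines of symmetry. Each fold costs two inequalities and doubles the number of vertices. It is natural to ask whether two inequalities per doubling are necessary.

Upper bounds have been refined several times. Kaibel and Pashkovich (2011) developed folding into a general theory. Fiorini, Rothvoß and Tiwary (2012) obtained size $2\lceil\log_2 n\rceil$ for the regular $n$-gon, and Hrubeš (2012) obtained size $2\log_2 n+2$ for the matrix $((i-j)^2)$. Vandaele, Gillis and Glineur (2017) lowered the bound for the regular $n$-gon to

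$$
\rho(n):=\begin{cases}2k-1,&2^{k-1}<n\le 3\cdot2^{k-2},\\ 2k,&3\cdot 2^{k-2}<n\le 2^k,\end{cases}\tag{1.1}
$$

and conjectured that this value is exact.

Lower bounds are much weaker. Counting faces or covering by rectangles gives $(1+o(1))\log_2 n$ [Goemans (2015), Vandaele, Gillis and Glineur (2017)]. The geometric approach of Gillis and Glineur (2012), which rests on the upper bound theorem for polytopes, gives about $1.44\log_2 n$. Baeckelant, Vandaele and Gillis (2026) and Engel, Kalinowski and Schymura (2026) computed lower bounds for small instances, and the latter confirmed further cases of the conjecture. These computations do not affect the asymptotic constant.

In this paper, we work with the distance matrix

$$
D=\bigl(\|p_i-p_j\|_2^2\bigr)_{i,j=1}^n\tag{1.2}
$$

of distinct points $p_1,\dots,p_n$. Its *nonnegative rank* $\operatorname{rank}_+(D)$ is the least $r$ for which $D=UV^\top$ with $U,V\in\mathbb R_+^{n\times r}$. Folding produces factorizations of the more special form

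$$
D=UCU^\top,\qquad U\in\mathbb R_+^{n\times r},\quad C=C^\top\in\mathbb R_+^{r\times r}.\tag{1.3}
$$

The least $r$ in (1.3) is the *symmetric nonnegative trifactorization rank* $\operatorname{st}_+(D)$, studied by Kokol Bukovšek and Šmigoc (2023). Clearly $\operatorname{rank}_+(D)\le\operatorname{st}_+(D)$.

Our results are the following.

(a) We bound the order of $D$ in (1.3) in terms of $r$ and the number of negative eigenvalues of $D$. The bound is attained for all values of the parameters. In particular, $\operatorname{st}_+(D)=\rho(n)$ for arithmetic progressions, geometric progressions and regular polygons.

(b) We prove $\operatorname{rank}_+(D)\ge 2\log_2 n-O(\log\log n)$ for every positive sequence that grows at least geometrically, with a fixed ratio. This determines, to leading order, the extension complexity of hyperbolic regular polygons. It also determines the size of the best polyhedral approximations of $1/x$ over a wide interval, for a range of relative errors.

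As far as we know, these are the first lower bounds that match the leading constant of the reflection construction. We do not prove the full conjecture: result (a) restricts the form of the factorization, and result (b) replaces the circle by a hyperbola.

Section 2 gives the examples, recalls the upper bounds and restates (1.3) as a complementarity problem. Section 3 states the lower bounds and derives their consequences. Section 4 compares them with bounds that use only the zero pattern, and Section 5 concludes. The two main proofs are in Section 6.

## 2. Setting, examples and complementarity reformulation

We call a symmetric matrix *hollow positive* if its diagonal entries are zero and all its other entries are positive. We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.

We use the following standard consequence of Farkas' lemma. Suppose that $P$ is an affine image of a polyhedron described by $r$ inequalities and any number of equations. If $p_i\in P$ and the affine functions $\ell_j$ are nonnegative on $P$, then

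$$
\operatorname{rank}_+\bigl(\ell_j(p_i)\bigr)_{i,j}\le r+1.\tag{2.1}
$$

Indeed, on the lifted polyhedron each $\ell_j$ is a nonnegative combination of the $r$ slacks and the constant $1$.

### 2.1. Examples

(a) *Points in $\mathbb R^d$.* Let $X$ have rows $p_i^\top$, and put $w_i=\|p_i\|_2^2$. Then $D=w\mathbf 1^\top+\mathbf 1w^\top-2XX^\top$, so $D$ has at most $d+1$ negative eigenvalues. The arithmetic progression $p_i=i$ gives $D_{ij}=(i-j)^2$.

(b) *The regular polygon.* Its vertices on the unit circle give
$$D_{ij}=2-2p_i^\top p_j=4\sin^2(\pi(i-j)/n).$$
This matrix has at most two negative eigenvalues. It records the slacks of the vertices in the inequalities tangent to the circle at the vertices.

(c) *The geometric progression.* For $\theta>0$, the points $p_i=e^{i\theta}$ give
$$D_{ij}=4e^{(i+j)\theta}\sinh^2((i-j)\theta/2).$$

(d) *The hyperbolic regular polygon.* Put $p(t)=(e^t,e^{-t})$, and let $t_1<\dots<t_n$ be equally spaced with step $\theta$, where $n\ge3$. Define
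$$H_{n,\theta}:=\operatorname{conv}\{p(t_1),\dots,p(t_n)\}.$$
Up to a linear isomorphism, this polygon does not depend on $t_1$. With $b=t_j+\theta/2$, the edge from $p(t_j)$ to $p(t_{j+1})$ is given by

$$
\tfrac12(e^{-b}x+e^by)\ge\cosh(\theta/2).\tag{2.2}
$$

One more edge joins $p(t_1)$ to $p(t_n)$.

### 2.2. Upper bounds by reflection

The next proposition is the known folding construction, in the form that we need. We include the proof because the symmetric form (1.3) matters below.

**Proposition 2.1.** *(a) The distance matrices of an arithmetic progression, a regular polygon and a geometric progression with $n\ge2$ points satisfy $\operatorname{st}_+(D)\le\rho(n)$.*

*(b) We have $\operatorname{xc}(H_{n,\theta})\le2\lceil\log_2n\rceil+2$.*

*Proof.* Let $s(x)$ be $x$, $\sin x$ or $\sinh(x/2)$. In each case $s(x+y)^2-s(x-y)^2=s(2x)s(2y)$. Hence, for all real $a,b$,

$$
s(a-b)^2=s(|a|-|b|)^2+s(2a_+)s(2b_-)+s(2a_-)s(2b_+).\tag{2.3}
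$$

(a) Up to congruence by a positive diagonal matrix, $D$ equals $S_n=(s(a_i-a_j)^2)$, where the $a_i$ are equally spaced and symmetric about $0$. In the sine case $|a_i|\le\pi/2$, so the factors in the last two terms of (2.3) are nonnegative. These two terms together have the form (1.3) with $r=2$.

The numbers $|a_i|$ take $\lceil n/2\rceil$ equally spaced values with the same step. Therefore
$$\operatorname{st}_+(S_n)\le\operatorname{st}_+(S_{\lceil n/2\rceil})+2.$$
We also have $\operatorname{st}_+(S_1)=0$, and taking $U=I$ gives $\operatorname{st}_+(S_3)\le3$. These inequalities give the bound (1.1).

(b) The slack of $p(t)$ in (2.2) is $2s(t-b)^2-2s(\theta/2)^2$ with $s(x)=\sinh(x/2)$. Here $t\in\Lambda:=t_1+\theta\mathbb Z$ and $b\in\Lambda+\theta/2$.

Let $c$ be the midpoint of the vertex parameters, and apply the fold $z\mapsto c+|z-c|$ to all $t$ and $b$. The fold maps each of the two cosets into itself. By (2.3), it splits off two nonnegative rank-one terms.

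After $\lceil\log_2n\rceil$ such folds, all vertex parameters coincide. The remaining matrix has equal rows, and it is nonnegative because $|t-b|\ge\theta/2$. It costs one term, and the edge from $p(t_1)$ to $p(t_n)$ costs one more. The claim follows from the theorem of Yannakakis (1991). $\square$

### 2.3. Equivalence of symmetric factorization to a complementarity problem

For a symmetric $C\in\mathbb R_+^{r\times r}$, consider the nonconvex quadratic program $\min\{u^\top Cu:u\ge0\}$. Its KKT conditions are

$$
0\le u\perp Cu\ge0.\tag{2.4}
$$

Their solutions are exactly the global minimizers, which have value zero.

**Proposition 2.2.** *A hollow positive matrix $D$ satisfies $\operatorname{st}_+(D)\le r$ if and only if there are a symmetric $C\in\mathbb R_+^{r\times r}$ and solutions $u^1,\dots,u^n$ of (2.4) with $D_{ij}=(u^i)^\top Cu^j$.*

*Proof.* Let the $u^i$ be the rows of $U$ in (1.3). All terms of the sum $D_{ii}=\sum_k u^i_k(Cu^i)_k$ are nonnegative, so $D_{ii}=0$ is equivalent to (2.4). $\square$

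Thus we have to count global minimizers whose pairwise products under $C$ are positive. We do so by branching on the constraints in (2.4).

## 3. Lower bounds

### 3.1. Symmetric factorizations

For integers $d\ge1$ and $r\ge0$, define

$$
g_d(r):=\max\{3^a2^b:\ a,b\in\mathbb Z_{\ge0},\ a\le d,\ 3a+2b\le r\}.\tag{3.1}
$$

For $k\ge1$ we have $g_1(2k)=2^k$ and $g_1(2k+1)=3\cdot2^{k-1}$. Consequently,

$$
\rho(n)=\min\{r:g_1(r)\ge n\}\qquad(n\ge2).\tag{3.2}
$$

The following theorem is proved in Section 6.

**Theorem 3.1.** *Let $d\ge1$, and let $D$ be an $n\times n$ hollow positive matrix with at most $d+1$ negative eigenvalues. If $D$ has a factorization (1.3) of size $r$, then $n\le g_d(r)$.*

**Corollary 3.2.** *Let $n\ge2$.*

*(a) Any $n$ distinct points on a line or a circle satisfy $\operatorname{st}_+(D)\ge\rho(n)$. Equality holds for arithmetic progressions, geometric progressions and regular polygons.*

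*(b) The minimum of $\operatorname{st}_+(D)$ over all $n$-point subsets of $\mathbb R^d$ is $\min\{r:g_d(r)\ge n\}$.*

*Proof.* Part (a) follows from Examples (a) and (b), Theorem 3.1 with $d=1$, equation (3.2) and Proposition 2.1.

The lower bound in (b) follows from Example (a) and Theorem 3.1. For the upper bound, suppose that $n\le3^a2^b$, where $a\le d$ and $3a+2b\le r$. Take a grid in $\mathbb Z^d$ with three points along each of the first $a$ axes and one point along each other axis. Then multiply the number of points along the first axis by $2^b$.

The resulting grid has $3^a2^b$ points. Squared distances add over the coordinates, so Proposition 2.1 gives a factorization (1.3) of size at most $3a+2b$, with $C$ block diagonal. It remains to keep $n$ of the points. $\square$

The corollary also constrains ordinary factorizations $D=UV^\top$. If every column of $V$ lies in the cone generated by the columns of $U$, then $V=UC$ with $C\ge0$. Since $D$ is symmetric, it then has the form (1.3) with middle factor $(C+C^\top)/2$. So, for points on a line or a circle, a factorization of size below $\rho(n)$ must have a column of each factor outside the cone of the other factor.

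### 3.2. Unrestricted factorizations

We now drop the symmetry requirement and assume that the points grow geometrically. A small positive diagonal is allowed, so that the result also applies to approximations. The proof is in Section 6.

**Theorem 3.3.** *Let $n\ge2$, and let $t_1<\dots<t_n$ have consecutive gaps at least $\theta>0$. For $\eta\ge0$, put*

$$
M_{ij}=e^{t_i-t_j}+e^{t_j-t_i}-2+\eta,\qquad r=\operatorname{rank}_+(M).
$$

*If $\eta<1/(4r^2)$, then*

$$
n\le 3r\left\lceil\frac{\ln(4r)}{\theta}\right\rceil2^{r/2}.\tag{3.3}
$$

**Corollary 3.4.** *Let $D$ be the distance matrix of positive numbers $x_1,\dots,x_n$ with $x_{i+1}\ge e^\theta x_i$. Both $\operatorname{rank}_+(D)$ and $\operatorname{xc}(H_{n,\theta})$ are at least*

$$
2\log_2\bigl(n\min\{1,\theta\}\bigr)-O(\log\log n),
$$

*with an absolute implied constant. In particular, for the geometric progression $x_i=e^{i\theta}$, both quantities equal $2\log_2n+O(\log\log n)$ when $\theta$ is fixed. Both equal $(2+o(1))\log_2n$ when $\theta\ge n^{-o(1)}$.*

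*Proof.* With $t_i=\ln x_i$ and $\eta=0$, we have $M_{ij}=D_{ij}/(x_ix_j)$. Hence $\operatorname{rank}_+(M)=\operatorname{rank}_+(D)$.

For the polygon, the functions $\ell_j(x,y)=e^{-t_j}x+e^{t_j}y-2$ are nonnegative on $H_{n,\theta}$, and $\ell_j(p(t_i))=M_{ij}$. By (2.1), $\operatorname{xc}(H_{n,\theta})\ge\operatorname{rank}_+(M)-1$.

In both cases we may assume that $r\le2\log_2n$. Since
$$\lceil\ln(4r)/\theta\rceil\le(1+\ln(4r))/\min\{1,\theta\},$$
taking logarithms in (3.3) gives the lower bound. Proposition 2.1 gives the upper bounds. $\square$

### 3.3. Polyhedral approximation with relative error

Let $T\ge1$ and $0<\varepsilon\le1/2$. Consider the polyhedra $P\subset\mathbb R^2$ with

$$
\{(x,1/x):1\le x\le e^T\}\subset P\subset\{(x,y):x,y>0,\ xy\ge(1-\varepsilon)^2\}.\tag{3.4}
$$

Let $\alpha(T,\varepsilon)$ be the least number of inequalities in an extended formulation of such a $P$. This is the approximation problem of Ben-Tal and Nemirovski for a hyperbolic section of the second-order cone.

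**Corollary 3.5.** *If $T\to\infty$ and $\varepsilon\le(\log_2T)^{-3}$, then*

$$
2\log_2T-O(\log\log T)\le\alpha(T,\varepsilon)\le2\log_2T+\log_2(1/\varepsilon)+O(1).
$$

*If in addition $\varepsilon\ge T^{-o(1)}$, then $\alpha(T,\varepsilon)=(2+o(1))\log_2T$.*

*Proof.* For the lower bound, take $t_i=i$ for $1\le i\le\lfloor T\rfloor$. By the arithmetic–geometric mean inequality, the function $e^{-j}x+e^jy-2(1-\varepsilon)$ is nonnegative on $P$. Its value at $p(i)$ is $M_{ij}$ with $\eta=2\varepsilon$. So (2.1) gives $r=\operatorname{rank}_+(M)\le\alpha(T,\varepsilon)+1$. We may assume that $r\le2\log_2T$. Then $\eta<1/(4r^2)$ for large $T$, and (3.3) gives the claim.

For the upper bound, put
$$\theta=\sqrt\varepsilon,\qquad n=\lceil T/\theta\rceil+2,\qquad t_i=(i-\tfrac32)\theta,\qquad c=1/\cosh(\theta/2).$$
We show that $P=cH_{n,\theta}$ satisfies (3.4). The second inclusion holds by convexity, since $c\ge1-\varepsilon$.

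By (2.2), all edges of $P$ but one are tangent to the hyperbola, so their inequalities hold on the whole branch. The remaining inequality is
$$\tfrac12(e^{-m}x+e^my)\le c\cosh w,\qquad m=\tfrac12(t_1+t_n),\quad w=\tfrac12(t_n-t_1).$$
For $0\le t\le T$, we have $\cosh(t-m)\le\cosh(w-\theta/2)\le c\cosh w$. Thus $p(t)$ satisfies this inequality too. Proposition 2.1(b) completes the proof. $\square$

## 4. Comparison with bounds from the zero pattern

All hollow positive matrices of order $n$ have the same zero pattern, and this pattern alone gives neither theorem.

In an ordinary factorization, the supports of the rows of $U$ form an antichain. Sperner's theorem then gives $n\le\binom r{\lfloor r/2\rfloor}$, which is sharp for the pattern [de Caen, Gregory and Pullman (1981)].

In a factorization (1.3), these supports extend to distinct maximal independent sets in the graph of $C$. Moon and Moser (1965) showed that there are at most $3^{r/3}$ such sets. Their exact bound is (3.1) without the restriction $a\le d$. Table 1 compares the three bounds.

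**Table 1.** *Largest order $n$ allowed by a factorization of size $r$*

| $r$ | 4 | 6 | 8 | 9 | 10 | 12 | 20 |
|---|---|---|---|---|---|---|---|
| Pattern only, ordinary | 6 | 20 | 70 | 126 | 252 | 924 | 184756 |
| Pattern only, symmetric | 4 | 9 | 18 | 27 | 36 | 81 | 1458 |
| Theorem 3.1 with $d=1$ (attained) | 4 | 8 | 16 | 24 | 32 | 64 | 1024 |

The Moon–Moser bound is attained, for $r$ divisible by three, by disjoint triangles. Hujter and Tuza (1993) lowered it to $2^{r/2}$ for triangle-free graphs. Palmer and Patkós (2023) interpolated between the two bounds by excluding large induced unions of triangles.

Theorem 3.1 places no condition on the graph or on the inertia of $C$. Its hypothesis concerns only $D$. The graph may consist entirely of triangles, and the proof shows that few of its independent sets can then be used.

## 5. Conclusion

We have shown that two inequalities per doubling cannot be improved in two settings.

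(a) Among symmetric factorizations of the distance matrices of progressions and regular polygons, reflections are optimal for every $n$.

(b) Among all factorizations, they are optimal to leading order for geometric progressions and hyperbolic regular polygons.

The unrestricted problem for arithmetic progressions and Euclidean regular polygons is still open. Theorem 3.3 uses the fact that, on most stretches of a geometric progression, a rank-one term can be significant on only one side of the diagonal. For equally spaced points, a single term can be significant on both sides, so another idea is needed.

## 6. Proofs of Theorems 3.1 and 3.3

The proof of Theorem 3.1 has two parts. One is the classical branching argument for maximal independent sets [see Wood (2011)], applied to (2.4). The other is a dimension count for the only case in which this branching loses, namely a union of triangles.

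**Lemma 6.1.** *Fix $d\ge1$ and write $g=g_d$. Then $g$ is nondecreasing. Moreover, whenever the arguments are nonnegative:*

*(i) $m\,g(r-m)\le g(r)$ for every positive integer $m\ne3$;*

*(ii) $2g(r-3)+g(r-4)\le g(r)$.*

*Proof.* Monotonicity and the inequality $g(r)\ge2g(r-2)$ follow from (3.1). Next, write $g(r-3)=3^a2^b$. If $a=0$, we may multiply by $3$. If $a\ge1$, we may replace one factor $3$ by $2^3$. In both cases $g(r)\ge\frac83g(r-3)$.

These inequalities give (i) for $m=1,2,4$. They also give it for $m=5$, since $2\cdot\frac83\ge5$. For $m\ge4$, the case $m+2$ follows from the case $m$, since $2m\ge m+2$. Finally,
$$2g(r-3)+g(r-4)\le\bigl(\tfrac34+\tfrac14\bigr)g(r).\qquad\square$$

Call a finite set $\mathcal F$ of solutions of (2.4) *separated* if $u^\top Cu'>0$ for all distinct $u,u'\in\mathcal F$.

**Lemma 6.2.** *Let $C$ be block diagonal with $t$ hollow positive blocks of order three. Let $\mathcal F$ be a nonempty separated set of nonzero vectors. Then there are integers $a,b\ge0$ with*

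$$
|\mathcal F|\le3^a2^b,\qquad a+b\le t,\qquad 2a+b\le\dim\operatorname{span}\mathcal F-1.
$$

*Proof.* By (2.4), each member of $\mathcal F$ has at most one positive coordinate in each block. Say that a coordinate is *used* if some member is positive there. Say that a block is *active* if at least two of its coordinates are used. We prove the statement with $t$ replaced by the number of active blocks, by induction on that number.

If no block is active, then $u^\top Cu'=0$ for all $u,u'\in\mathcal F$. Hence $|\mathcal F|=1$, and we take $a=b=0$.

Otherwise, choose an active block, and let $e\in\{2,3\}$ be the number of its used coordinates. Divide $\mathcal F$ into $e$ classes according to the positive coordinate in this block. Members that vanish on the block go to the first class. Let $\mathcal F'$ be a largest class, so that $|\mathcal F|\le e|\mathcal F'|$.

The projection of $\operatorname{span}\mathcal F$ to the block has dimension $e$, and $\mathcal F'$ projects into a line. Therefore
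$$\dim\operatorname{span}\mathcal F'\le\dim\operatorname{span}\mathcal F-(e-1).$$
The set $\mathcal F'$ has fewer active blocks than $\mathcal F$. Apply the induction hypothesis to it, and then increase $a$ by one if $e=3$, or $b$ by one if $e=2$. $\square$

**Proof of Theorem 3.1.** Write $g=g_d$. We use induction on $r$. The claim is trivial for $n\le1$, and this covers $r=0$. So assume that $n\ge2$. By Proposition 2.2, the rows of $U$ form a separated set $\mathcal F$ of $n$ nonzero vectors.

We apply the induction hypothesis in the following form:

> $(\ast)$ Let $\mathcal F'\subset\mathcal F$. Suppose that deleting some $m\ge1$ coordinates leaves $u^\top Cu'$ unchanged for all $u,u'\in\mathcal F'$. Then $|\mathcal F'|\le g(r-m)$.

This is valid because a principal submatrix of $D$ is hollow positive and has at most $d+1$ negative eigenvalues.

If $C_{kk}>0$ for some $k$, then every member of $\mathcal F$ vanishes at $k$, and $(\ast)$ gives $n\le g(r-1)$. We may therefore assume that $C$ has zero diagonal.

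Let $G$ be the graph on $\{1,\dots,r\}$ whose edges are the pairs $kl$ with $C_{kl}>0$. Write $N(k)$ for the neighborhood of $k$, and put $N[k]=N(k)\cup\{k\}$. Define

$$
\mathcal F_k:=\{u\in\mathcal F:(Cu)_k=0\}.
$$

Members of $\mathcal F_k$ vanish on $N(k)$, and coordinate $k$ interacts only with $N(k)$. So $N[k]$ may be deleted in $(\ast)$, which gives

$$
|\mathcal F_k|\le g(r-|N[k]|).\tag{6.1}
$$

Moreover, for every vertex $z$,

$$
\mathcal F=\bigcup_{k\in N[z]}\mathcal F_k.\tag{6.2}
$$

Indeed, if $(Cu)_z>0$, then $u_k>0$ for some $k\in N(z)$, and (2.4) gives $(Cu)_k=0$.

*Case 1: some component of $G$ is not a triangle.* Let $z$ be a vertex of minimum degree $\delta$ in that component. If $\delta\ne2$, then (6.1), (6.2) and Lemma 6.1(i) give

$$
n\le(\delta+1)\,g(r-\delta-1)\le g(r).
$$

Suppose that $\delta=2$, and let $N(z)=\{k,l\}$. Since the component has minimum degree two and is not a triangle, one of $k,l$ has a neighbor outside $\{z,k,l\}$. Let it be $l$. Then $|N[l]\cup\{k\}|\ge4$.

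By (2.4), members of $\mathcal F_l\setminus\mathcal F_k$ vanish at $k$. So for this set we may delete $N[l]\cup\{k\}$ in $(\ast)$. By (6.1), (6.2) and Lemma 6.1(ii),

$$
n\le|\mathcal F_z|+|\mathcal F_k|+|\mathcal F_l\setminus\mathcal F_k|\le2g(r-3)+g(r-4)\le g(r).
$$

*Case 2: $G$ consists of $t$ disjoint triangles.* Here $r=3t$. Each block of $C$ has trace zero and positive determinant, so it has one positive and two negative eigenvalues. Thus $C$ is negative definite on a subspace of dimension $2t$. It follows that every subspace on which $C$ is positive semidefinite has dimension at most $t$.

Let $L=\operatorname{span}\mathcal F$. The quadratic form $D$ is the pullback of $C|_L$ under the surjection $U^\top:\mathbb R^n\to L$. Hence $C|_L$ has at most $d+1$ negative eigenvalues. It is therefore positive semidefinite on a subspace of $L$ of codimension at most $d+1$, and so

$$
\dim L\le t+d+1.
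$$

Lemma 6.2 now gives $n\le3^a2^b$, with $a+b\le t$ and $2a+b\le t+d$.

If $a\le d$, then $3a+2b\le3t$, and so $n\le g(r)$. If $a>d$, then $d<t$ and $n\le3^d\,2^{2(a-d)+b}$. Since

$$
3d+2\{2(a-d)+b\}=2(2a+b)-d\le2t+d\le3t,
$$

we again obtain $n\le g(r)$. $\square$

The proof of Theorem 3.3 uses the lemma of Hansel (1964): if bipartite graphs $G_1,\dots,G_r$ cover the edges of the complete graph on $m$ vertices, then

$$
\sum_{k=1}^r|V(G_k)|\ge m\log_2m,\tag{6.3}
$$

where $V(G_k)$ is the set of nonisolated vertices of $G_k$. We apply it once on each side of the diagonal and show that the two applications use almost disjoint resources.

**Lemma 6.3.** *For $k=1,\dots,r$, let $F_k$ be a real function on $\{1,\dots,N\}$, and let $R_k,B_k$ be disjoint subsets of $\{1,\dots,N\}$. Say that $k$ serves the ordered pair $(i,j)$ if $i\in R_k$, $j\in B_k$, and $F_k$ strictly increases at each unit step from $j$ to $i$. If every ordered pair of distinct indices is served, then $N\le3r\,2^{r/2}$.*

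*Proof.* Put $m=\lfloor N/r\rfloor$. We may assume that $m\ge1$, and we keep only the first $mr$ indices.

Call $i$ a *turning point* of $k$ if the intervals $[i-r,i]$ and $[i,i+r]$ lie in $[1,mr]$, and $F_k$ is strictly increasing on one of them and strictly decreasing on the other. Two turning points of the same $k$ are at distance at least $r$, so each $k$ has at most $m$ turning points. Hence some residue class $I$ modulo $r$ contains at most $m$ turning points, counted with multiplicity over $k$. This class has $m$ elements.

For $i,j\in I$ such that $k$ serves $(i,j)$, put the edge $\{i,j\}$ in $G_k^+$ if $i>j$, and in $G_k^-$ if $i<j$. Each of these graphs is bipartite, since its edges join $R_k$ to $B_k$. The graphs $G_k^+$ cover the complete graph on $I$, and so do the graphs $G_k^-$.

Distinct elements of $I$ differ by at least $r$. So if $i\in V(G_k^+)$, then $F_k$ is strictly increasing on $[i-r,i]$ or on $[i,i+r]$. Likewise, if $i\in V(G_k^-)$, then $F_k$ is strictly decreasing on one of these intervals. An index in both sets is therefore a turning point of $k$. By (6.3),

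$$
2m\log_2m\le\sum_{k=1}^r\bigl(|V(G_k^+)|+|V(G_k^-)|\bigr)\le rm+m.
$$

Thus $m\le2^{(r+1)/2}$, and $N<r(m+1)\le3r\,2^{r/2}$. $\square$

**Proof of Theorem 3.3.** Write $M_{ij}=\sum_{k=1}^ru_k(i)v_k(j)$ with $u_k,v_k\ge0$. Put $s=\lceil\ln(4r)/\theta\rceil$, keep every $s$th point starting with the first, and renumber. This leaves $N\ge n/s$ points whose consecutive gaps are at least $\ln(4r)$. Since $\eta\le1$ and $4r\ge4$, these points satisfy

$$
M_{ij}\le e^{|t_i-t_j|}\quad\text{for all }i,j,\qquad M_{ij}\ge\tfrac12e^{|t_i-t_j|}\quad\text{for }i\ne j.\tag{6.4}
$$

If $u_k$ vanishes at all remaining points, put $F_k\equiv1$ and $R_k=B_k=\varnothing$. Otherwise, define

$$
F_k(j):=\max_i\,u_k(i)e^{-|t_i-t_j|}>0.
$$

By this definition, the upper bound in (6.4) and the triangle inequality,

$$
\frac{u_k(i)}{F_k(i)}\le1,\qquad v_k(j)F_k(j)\le1,\qquad\frac{F_k(i)}{F_k(j)}\,e^{-|t_i-t_j|}\le1.\tag{6.5}
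$$

Set

$$
R_k:=\Bigl\{i:\frac{u_k(i)}{F_k(i)}\ge\frac1{2r}\Bigr\},\qquad B_k:=\Bigl\{j:v_k(j)F_k(j)\ge\frac1{2r}\Bigr\}.
$$

An index $i$ in both sets would give $\eta=M_{ii}\ge u_k(i)v_k(i)\ge1/(4r^2)$. So $R_k$ and $B_k$ are disjoint.

Now let $i\ne j$. By the lower bound in (6.4), some $k$ satisfies $u_k(i)v_k(j)e^{-|t_i-t_j|}\ge1/(2r)$. Let $j=j_0,j_1,\dots,j_h=i$ be the consecutive indices from $j$ to $i$. Then

$$
u_k(i)v_k(j)e^{-|t_i-t_j|}=\frac{u_k(i)}{F_k(i)}\cdot\bigl(v_k(j)F_k(j)\bigr)\cdot\prod_{l=1}^h\left(\frac{F_k(j_l)}{F_k(j_{l-1})}\,e^{-|t_{j_l}-t_{j_{l-1}}|}\right).
$$

By (6.5), each of the $h+2$ factors is at most one. Hence each is at least $1/(2r)$. It follows that $i\in R_k$, $j\in B_k$ and

$$
\frac{F_k(j_l)}{F_k(j_{l-1})}\ge\frac{4r}{2r}>1\qquad(l=1,\dots,h).
$$

Thus $k$ serves $(i,j)$. Lemma 6.3 gives $n/s\le N\le3r\,2^{r/2}$, which is (3.3). $\square$
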